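\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\usepackage{amssymb}

\begin{document}

\title[Solvable Automorphisms Are Stably Tame]
{Solvable Automorphisms of Free Associative Algebras Are Stably Tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10. Secondary 16W20; 14R10; 16Z05.}
\keywords{Automorphisms of free algebras, stably tame automorphisms}

\begin{abstract}
We study automorphisms of a free associative algebra of arbitrary finite rank
over an arbitrary field. We attach a derived series to every automorphism and
prove that the automorphism is stably tame if this series reaches zero.
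This condition can be recognized by an algorithm. It holds, for example, if the
automorphism becomes triangular after affine changes of variables over some
extension of the algebra of fixed variables.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be any field. An automorphism of the free associative algebra
$K\langle x_1,\ldots,x_n\rangle$ is \emph{elementary} if it replaces one variable
$x_i$ by $\alpha x_i+h$, where $\alpha\in K^{\ast}$ and $h$ does not involve $x_i$,
and fixes the other variables. Products of elementary automorphisms are
\emph{tame}, and the remaining automorphisms are \emph{wild}. An automorphism is
\emph{stably tame} if it becomes tame when extended identically to finitely many
new variables.

In rank two there are no wild automorphisms, by the theorem of Czerniakiewicz
\cite{Cz} and Makar-Limanov \cite{ML}. In rank three, Drensky and Yu
\cite{DY1, DY2} described the products of elementary automorphisms fixing $z$.
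They showed that the automorphisms
\[
\sigma_h=(x+zh(xz-zy,z),\ y+h(xz-zy,z)z,\ z)
\]
are not such products when $h$ depends on its first argument. Umbiraev \cite{U}
proved that the simplest of them, the Anick automorphism, is wild in
characteristic zero. Thus elementary automorphisms do not suffice, and the
question becomes whether they suffice stably. This is the Stable Tameness
Conjecture, see \cite{BBRY}.

For polynomial algebras, Smith \cite{S} found a commutator formula which shows
that the Nagata automorphism is stably tame. Van den Essen and Hubbers \cite{EH}
proved stable tameness for a recursively defined class of automorphisms in any
number of variables. Berson, van den Essen, and Wright \cite{BEW} proved that
an automorphism over a regular ring is stably tame if this holds over all
residue fields.

For free algebras, Belov-Kanel and Yu \cite{BY1, BY2} proved that every
automorphism of $K\langle x,y,z\rangle$ fixing $z$ is stably tame. They
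decomposed it into linear automorphisms and automorphisms which are linearly
conjugate over $K(z)$ to elementary ones, and applied the formula of Smith.
Their argument works with two moved variables and uses unique factorization in
$K[z]\otimes K[z]$. With two or more fixed variables, this ring is replaced by a
tensor product of free algebras. The latter is not an Ore domain, so one cannot
clear denominators as in \cite{BEW, BY2}.

In this paper we allow any number of moved variables, any number of fixed
variables, and any degree. We call an automorphism $(f_1,\ldots,f_m)$
\emph{solvable} if, on every affine subspace other than a point, some linear
combination of the $f_i$ is affine and nonconstant. The subspaces and the linear
combinations have noncommutative coefficients; see Definition \ref{def}.
Our main result, Theorem \ref{main}, is that
\begin{center}
\emph{every solvable automorphism is stably tame.}
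\end{center}
In Section 2 we show that solvability is equivalent to the vanishing of the
$m$-th term of a derived series, and obtain an algorithm which recognizes it.
In Section 3 we prove solvability for automorphisms which admit a tower of
affine extensions, for automorphisms which become triangular after affine
changes of variables over any extension of the coefficients, and for
automorphisms satisfying $f=x+Q(x,x)$ or $f=x+Q(x,f)$ with $Q$ bilinear.

We do not settle the Stable Tameness Conjecture. Section 4 identifies the
remaining gap: the conjecture is equivalent to its special case
$f=x+Q_1(x,x)+Q_2(x,f)$, where both bilinear terms are present.

The identity in Lemma \ref{transfer} is a matrix form of an identity in
\cite[Section 3]{BEW}. Lemma \ref{affine} is a case of the known computations of
$K_1$ of free algebras \cite{G, W}, and we include its short proof. Treating the
nonlinear terms of a map as operations of an algebra goes back to Yagzhev, see
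\cite{BBRY}. The new point is that the identity of \cite{BEW} can be iterated
so that the process ends with an affine automorphism, although the number of
variables may grow at every step.

\section{Stable tameness of solvable automorphisms}

All sets of variables are finite subsets of one countable set $\Omega$.
Let $Z$ be a set of variables, possibly empty, and put
\[
B=K\langle Z\rangle,\qquad R=B\otimes_KB^{\rm op}.
\]
For $Z\subseteq Z'\subseteq Z''$ we use the notation $B',R'$ and $B'',R''$
in the same way. If $x=(x_1,\ldots,x_m)$ is a column of further variables, then
$B\langle x\rangle$ is the free algebra on $Z$ and $x$. Degrees are counted with
respect to $x$ only. A column of polynomials is \emph{constant} if its entries
are in $B$, and \emph{affine} if they have degree at most one.

A \emph{$Z$-automorphism} of $B\langle x\rangle$ is an automorphism fixing $Z$
pointwise. We identify it with the column $f$ of the images of the $x_i$, and
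write $f\circ g=f(g)$. It is \emph{stably $Z$-tame} if, for some new variables
$s$, the column $(f,s)$ is a product of elementary automorphisms fixing $Z$.
In particular, it is then stably tame.

Every $B$-bimodule is a left $R$-module by $(a\otimes b)u=aub$. Hence matrices
over $R$ act on columns of polynomials. The ideal $B\langle x\rangle_+$ generated
by the $x_i$ is a free $R$-module. Its basis consists of the \emph{reduced
monomials}, i.e., the words whose first and last letters are among the $x_i$.
Every column $h$ with $k$ entries in $B\langle x\rangle_+$ has a unique
presentation
\[
h=\sum_\nu c_\nu M_\nu,\qquad 0\ne c_\nu\in R^k,
\]
with distinct reduced monomials $M_\nu$. We call the $c_\nu$ the
\emph{coefficient columns} of $h$. A row $\ell$ over $R$ satisfies $\ell h=0$ if
and only if $\ell c_\nu=0$ for all $\nu$. Modules of columns over $R$ are right
$R$-modules.

\begin{definition}\label{def}
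A \emph{flat} is an affine column
\[
a(t)=q+\kappa t,
\]
where $q$ is a column over some $B'\supseteq B$, $\kappa$ is a matrix over $R'$,
and $t$ is a column of variables outside $Z'$. A $Z$-automorphism
$f=(f_1,\ldots,f_m)$ is \emph{solvable} if, for every nonconstant flat $a(t)$
with $m$ entries, there is a row $\ell$ over $R'$ such that the polynomial
$\ell f(a(t))$ has degree exactly one in $t$.
\end{definition}

We shall use three standard facts.

(A) Submodules of free left or right $B$-modules are free, of unique rank,
and $GL_r(B)$ is generated by elementary matrices and diagonal matrices over
$K$; see \cite[Chapter 2]{C1}.

(B) The global dimension of $R$ is at most two. Indeed, every right $R$-module
$U$ has the standard resolution
\[
0\to (U\otimes_BR)^{|Z|}\to U\otimes_BR\to U\to0,
\]
and $U\otimes_BR$ has projective dimension at most one by (A). Consequently,
the kernel of a homomorphism between free $R$-modules is projective.
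We do not assume that it is finitely generated.

(C) The ring $K\langle\Omega\rangle\otimes K\langle\Omega\rangle^{\rm op}$ is
contained in the group algebra of a direct product of two free groups. This
group is orderable, so the Malcev--Neumann construction \cite{C2} embeds the ring
in a skew field $\mathcal D$. The \emph{rank} of a matrix over any of our rings
$R$ means its rank over $\mathcal D$. In particular,
\begin{equation}\label{rank}
\ell\lambda\ne0,\quad \ell\lambda\mu=0
\quad\Longrightarrow\quad
\text{rank}(\lambda\mu)<\text{rank}(\lambda).
\end{equation}

\begin{lemma}\label{affine}
Every affine $Z$-automorphism is stably $Z$-tame.
\end{lemma}

\begin{proof}
Translations by elements of $B$ are tame, and elementary matrices over $R$
define elementary automorphisms fixing $Z$. So it suffices to show that every
$A\in GL_m(R)$, enlarged by an identity block, is a product of elementary
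matrices and diagonal matrices over $K$.

Higman's linearization adds a row and a column and replaces an entry $a+bc$ by
the block $\left(\begin{smallmatrix}a&b\\-c&1\end{smallmatrix}\right)$, using
elementary operations. Applying it repeatedly to the second tensor factor, we
may assume that
\[
A=A_0\otimes1+\sum_{z\in Z}A_z\otimes z,\qquad A_0,A_z\in M_r(B).
\]
The matrix $A_0$ is invertible, and by (A) we may assume that $A_0=1$.
Grade $R$ by the degree of the second factor. Since $A^{-1}$ has finitely many
homogeneous components, $\sum A_z\otimes z$ is nilpotent. The words in $Z$ are
linearly independent, so all sufficiently long products of the $A_z$ vanish.

Therefore the common kernel of the $A_z$ in $B^r$ is nonzero. The quotient by
this kernel embeds in a free module. By (A), the kernel is a free direct summand
with a free complement. After conjugation by an element of $GL_r(B)$, all $A_z$
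have zero first column. By induction on $r$, we can make them simultaneously
strictly triangular. Then $A$ is unitriangular, and (A) takes care of the
conjugating matrix.
\end{proof}

The affine part of a $Z$-automorphism $g$ is itself an automorphism, because
$g-g(0)$ and its inverse have zero constant terms. Composing with the inverse of
the affine part, we may always assume that $g(t)=t+H(t)$, where $H$ has only
terms of degree at least two.

\begin{lemma}\label{transfer}
Let $g(t)=t+\mu M(t)$ be a $Z$-automorphism, where $\mu$ is a matrix over $R$ and
$M$ is a column over $B\langle t\rangle$. Then
\[
g_1(s)=s+M(t+\mu s)
\]
is a $(Z\cup t)$-automorphism in the new variables $s$. Moreover, $(t,g_1)$ is
obtained from $(g,s)$ by composing on both sides with elementary automorphisms
fixing $Z$.
\end{lemma}

\begin{proof}
Put $\sigma=(t+\mu s,s)$ and $\tau=(t,s+M(t))$. Both are products of such
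elementary automorphisms. With $u=t+\mu s$, we have
\[
(g,s)\circ\tau\circ\sigma=(u+\mu M(u),\ s+M(u))=\sigma\circ(t,g_1).\qedhere
\]
\end{proof}

There are many factorizations $H=\mu M$. For the induction we need one in which
$M$ is affine wherever $H$ is affine. Fact (B) provides it.

\begin{lemma}\label{factor}
Let $H$ be a column with $k$ entries in $B\langle t\rangle_+$. There is a
factorization $H=\mu M$, with $\mu$ over $R$ and $M$ over $B\langle t\rangle_+$,
such that:

{\rm(i)} if $\ell$ is a row over $R$ and $\ell H=0$, then $\ell\mu=0$;

{\rm(ii)} if $c$ is a column over $B'\langle u\rangle$, where $B'\supseteq B$, and
$H(c)$ is affine in $u$, then $M(c)$ is affine in $u$.
\end{lemma}

\begin{proof}
Let $P\subseteq R^k$ be the common kernel of all rows $\ell$ with $\ell H=0$.
Finitely many of these rows span the same left $\mathcal D$-space as all of them,
and hence have the same common kernel. By (B), $P$ is projective.

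Write $H=\sum c_\nu M_\nu$ with reduced monomials $M_\nu$. All $c_\nu$ belong to
$P$. Since there are finitely many of them, the dual basis lemma gives
homomorphisms of right modules
\[
\phi:P\to R^l,\qquad \mu:R^l\to P,\qquad l<\infty,
\]
with $\mu\phi(c_\nu)=c_\nu$ for all $\nu$. We regard $\mu$ as a $k\times l$ matrix
and put $M=\sum\phi(c_\nu)M_\nu$. Then $H=\mu M$, and (i) holds.

Let $E\subseteq B'\langle u\rangle$ be spanned by the words of degree at least
two in $u$. It is a free left $R$-module, with basis the words $w\in E$ which
neither start nor end with a letter from $Z$. Write the $E$-component of
$M_\nu(c)$ as $\sum_w r_{\nu w}w$. If $H(c)$ is affine, then
$\sum_\nu c_\nu r_{\nu w}=0$ for every $w$. Applying $\phi$, we get
$\sum_\nu\phi(c_\nu)r_{\nu w}=0$. Thus the $E$-component of $M(c)$ is zero.
\end{proof}

\begin{theorem}\label{main}
Over an arbitrary field, every solvable $Z$-automorphism of
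$B\langle x_1,\ldots,x_m\rangle$ is stably $Z$-tame.
\end{theorem}

\begin{proof}
Let $f$ be solvable. We consider triples $(g,a,b)$, where $g(t)$ is a
$Z'$-automorphism for some $Z'\supseteq Z$, in any number of variables $t$, and
$a(t)$ and $b(t)=q+\lambda t$ are flats over $B'$ with $m$ entries.
We require the following conditions:

(a) $f(a(t))=b(g(t))$;

(b) if $c(u)$ is a flat over some $B''\supseteq B'$ and $a(c(u))$ is constant,
then $g(c(u))$ is affine.

The triple $(f(t),t,t)$ satisfies both. Hence it suffices to show that $g$ is
stably $Z'$-tame for every such triple. We use induction on the rank of
$\lambda$.

If $a$ is constant, then (b), applied to $c(u)=u$, shows that $g$ is affine, and
we apply Lemma \ref{affine}. This includes the case $\lambda=0$, because then
$a=f^{-1}(q)$.

Let $a$ be nonconstant. We move the affine part of $g$ into $b$. This preserves
(a), (b), and the rank of $\lambda$, so we may assume that $g=t+H$, where $H$ has
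only terms of degree at least two. By solvability, there is a row $\ell$ over
$R'$ such that
\[
\ell f(a(t))=\ell q+\ell\lambda t+\ell\lambda H(t)
\]
has degree exactly one. This means that $\ell\lambda\ne0$ and $\ell\lambda H=0$.
Take the factorization $H=\mu M$ from Lemma \ref{factor}, over $B'$. Then
$\ell\lambda\mu=0$. Over the new algebra of constants $B'\langle t\rangle$, define
\[
g_1(s)=s+M(t+\mu s),\quad a_1(s)=a(t+\mu s),\quad b_1(s)=b(t+\mu s).
\]
By Lemma \ref{transfer}, $g_1$ is a $(Z'\cup t)$-automorphism. Condition (a) for
the new triple follows from
\[
g(t+\mu s)=t+\mu g_1(s).
\]
To verify (b), let $c(u)$ be a flat over some $B''\supseteq B'\langle t\rangle$
such that $a_1(c(u))$ is constant, and put $c'(u)=t+\mu c(u)$. Condition (b) for
the old triple shows that $g(c'(u))$ is affine in $u$, and hence so is
$H(c'(u))$. By Lemma \ref{factor}(ii), the column
$g_1(c(u))=c(u)+M(c'(u))$ is affine.

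The linear part of $b_1$ has matrix $\lambda\mu$, whose rank is smaller than that
of $\lambda$ by (\ref{rank}). By induction, $g_1$ is stably $(Z'\cup t)$-tame.
By Lemma \ref{transfer}, $g$ is stably $Z'$-tame.
\end{proof}

\section{Recognizing solvable automorphisms}

Definition \ref{def} involves all flats over all free extensions of $B$.
We now replace it by a finite computation. We need the fact that the equations
of a flat follow from its linear equations.

\begin{lemma}\label{equations}
Let $\kappa$ and $\kappa'$ be matrices over $R$ with $m$ rows, such that
$\ell\kappa'=0$ implies $\ell\kappa=0$ for every row $\ell$ over $R$.
If $h\in B\langle x\rangle$ and $h(\kappa's)=0$, then $h(\kappa t)=0$.
\end{lemma}

\begin{proof}
The algebras $B\langle x\rangle$ and $B\langle s\rangle$ are the tensor rings
$T_B(V)$ and $T_B(V')$ of the bimodules $V=\bigoplus Rx_i$ and
$V'=\bigoplus Rs_j$. The substitution $x\mapsto\kappa's$ is induced by a bimodule
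map $\pi:V\to V'$. Let $U$ be its image. By (A), both $U$ and $V'$ are free as
left and as right $B$-modules. Hence $T_B(U)\to T_B(V')$ is injective. The kernel
of the substitution is therefore the kernel of $T_B(V)\to T_B(U)$, which is the
ideal generated by $\ker\pi=\{\ell x\mid\ell\kappa'=0\}$. These generators vanish
under $x\mapsto\kappa t$.
\end{proof}

Let $f$ be a $Z$-automorphism and let $p=(p_1,\ldots,p_m)$ be new variables,
regarded as constants. Put $B_p=B\langle p\rangle$ and
$R_p=B_p\otimes B_p^{\rm op}$, and write
\begin{equation}\label{taylor}
f(p+x)=f(p)+J\bigl(x+N(x)\bigr),
\end{equation}
where $J\in GL_m(R_p)$ and $N$ has only terms of degree at least two in $x$.
Let $\kappa_0$ be the identity matrix of size $m$. Inductively, let
$\kappa_{j+1}$ be the matrix of the coefficient columns of $N(\kappa_jt)$, or a
zero column if $N(\kappa_jt)=0$. We call $\kappa_0,\kappa_1,\ldots$ the
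\emph{derived series} of $f$.

\begin{theorem}\label{series}
For a $Z$-automorphism $f$ of $B\langle x_1,\ldots,x_m\rangle$, the following
conditions are equivalent:

{\rm(i)} $f$ is solvable;

{\rm(ii)} $\kappa_m=0$;

{\rm(iii)} $\kappa_j=0$ for some $j$.
\end{theorem}

\begin{proof}
First we show that $\kappa_{j+1}=\kappa_j\nu_j$ for some matrices $\nu_j$ over
$R_p$. This is clear for $j=0$. If $\kappa_j=\kappa_{j-1}\nu_{j-1}$, we write
$N(\kappa_{j-1}s)=\kappa_jM(s)$ and obtain $N(\kappa_jt)=\kappa_jM(\nu_{j-1}t)$.
Thus the columns of $\kappa_{j+1}$ are right linear combinations of those of
$\kappa_j$.

Assume (i), and let $\kappa_j\ne0$. We apply Definition \ref{def} to the flat
$p+\kappa_jt$. By (\ref{taylor}), there is a row $\ell$ with
$\ell J\kappa_j\ne0$ and $\ell J\kappa_{j+1}=0$. By (\ref{rank}), the rank of
$\kappa_{j+1}$ is smaller than that of $\kappa_j$. This proves (ii).
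Clearly, (ii) implies (iii).

Assume (iii). Let $q+\kappa t$ be a flat over $B'$ for which no row as in
Definition \ref{def} exists. We must show that $\kappa=0$. Denote the
specialization $p\mapsto q$ by a superscript $q$. Since $J^q$ is invertible,
(\ref{taylor}) shows that, for all rows $\ell$ over $R'$,
\begin{equation}\label{perfect}
\ell N^q(\kappa t)=0\quad\Longrightarrow\quad\ell\kappa=0.
\end{equation}
We claim that $\ell\kappa_j^q=0$ implies $\ell\kappa=0$, for every $j$.
For $j=0$ this is trivial. Suppose it holds for $j$, and let
$\ell\kappa_{j+1}^q=0$. Then $\ell N^q(\kappa_j^qs)=0$. Lemma \ref{equations},
over $B'$, gives $\ell N^q(\kappa t)=0$, and (\ref{perfect}) gives
$\ell\kappa=0$. This proves the claim. Choosing $j$ with $\kappa_j=0$, we conclude
that $\kappa=0$.
\end{proof}

\begin{algorithm}
Let $K$ be constructive and let $f$ be a $Z$-automorphism of
$B\langle x_1,\ldots,x_m\rangle$.

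{\it Step 1}. Expand $f(p+x)$ and read off $J$. Compute the formal inverse of $J$
degree by degree, in the total grading of $R_p$, until the partial sum is an
exact inverse. This happens because $J$ is invertible. Find $N$ from
(\ref{taylor}).

{\it Step 2}. For $j=0,\ldots,m-1$, expand $N(\kappa_jt)$ in reduced monomials
and form $\kappa_{j+1}$.

{\it Step 3}. If $\kappa_m=0$, then $f$ is solvable, and hence stably $Z$-tame.
Otherwise $f$ is not solvable.
\end{algorithm}

\section{Automorphisms which are solvable}

Our first application is the most direct one. The subalgebras in it need not be
free, and their generators need not be coordinates or be fixed by $f$.

\begin{theorem}\label{tower}
Let $f$ be a $Z$-automorphism, and let
\[
B=C_0\subseteq C_1\subseteq\cdots\subseteq C_r=B\langle x\rangle
\]
be subalgebras such that each $C_{j+1}$ is generated by elements of
\[
\Bigl(C_j+\sum_iC_jx_iC_j\Bigr)\cap\Bigl(C_j+\sum_iC_jf_iC_j\Bigr).
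\]
Then $f$ is solvable, and hence stably $Z$-tame.
\end{theorem}

\begin{proof}
Let $a(t)$ be a nonconstant flat over $B'$. Take the largest $j$ such that the
substitution $x\mapsto a(t)$ sends $C_j$ into $B'$. Then $j<r$, and there is an
element $w$ of the above intersection such that $w(a(t))$ is nonconstant.
The first presentation of $w$ shows that $w(a(t))$ is affine. The second shows
that $w(a(t))=c+\ell f(a(t))$, with $c\in B'$ and a row $\ell$ over $R'$.
\end{proof}

For $\sigma_h$ we may take $Z=\{z\}$, $r=2$, and $C_1$ generated by $z$ and
$xz-zy$. For an example of rank four, put
\[
w=x_1z-zx_2,\qquad v=x_1w^2-zw^2x_3,
\]
and let $h$ be any polynomial in $z,w,v$. The map
\[
(x_1+zw^2h,\ x_2+w^2hz,\ x_3+hw^2)
\]
fixes $w$ and $v$, so it is an automorphism, with inverse given by $-h$.
We obtain a tower by adjoining to $K[z]$ first $w$, then $v$, and then the $x_i$.

For any $K$-algebra $D$, put $D\langle x\rangle=D\ast_KK\langle x\rangle$.
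Affine automorphisms of $D\langle x\rangle$ are defined as before, with matrices
over $D\otimes D^{\rm op}$. The next result applies, in particular, when $D$ is a
skew field containing $B$. For $m=2$ and $D=K(z)$ it covers the nonlinear
generators in \cite{BY2}, although without a bound on the number of added
variables.

\begin{theorem}\label{generic}
Let $f$ be a $Z$-automorphism, and let $D$ be any $K$-algebra containing $B$.
Suppose that $f=\alpha\circ\rho\circ\beta$ over $D$, where $\alpha$ and $\beta$ are
affine automorphisms of $D\langle x\rangle$ and
\[
\rho_i\in x_i+D\langle x_1,\ldots,x_{i-1}\rangle,\qquad i=1,\ldots,m.
\]
Then $f$ is solvable, and hence stably $Z$-tame.
\end{theorem}

\begin{proof}
Put $D_p=D\langle p\rangle$ and $S=D_p\otimes D_p^{\rm op}$. Since $K$ is a field,
$B_p\subseteq D_p$ and $R_p\subseteq S$. Write
\[
\rho(\beta(p)+u)=\rho(\beta(p))+T\bigl(u+N'(u)\bigr).
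\]
Here $T$ is lower unitriangular over $S$, and $N'_i$ involves only
$u_1,\ldots,u_{i-1}$ and has only terms of degree at least two. Let
$\alpha_0,\beta_0\in GL_m(S)$ be the linear parts of $\alpha,\beta$. Comparing with
(\ref{taylor}), we obtain
\[
J=\alpha_0T\beta_0,\qquad \beta_0N(x)=N'(\beta_0x).
\]
Suppose that the first $j$ rows of $\beta_0\kappa_j$ vanish, where $j<m$. Then the
first $j+1$ entries of $\beta_0N(\kappa_jt)$ vanish. This column equals
$\beta_0\kappa_{j+1}M$, where $M$ consists of distinct reduced monomials of
$B_p\langle t\rangle$.

These monomials remain linearly independent over $S$. Indeed, the component of
degree $d$ of $D_p\langle t\rangle$ is a direct sum of copies of
$D_p^{\otimes(d+1)}$, one for each word of length $d$ in $t$, and the words in
$Z\cup p$ are $K$-linearly independent in $D_p$. Hence the first $j+1$ rows of
$\beta_0\kappa_{j+1}$ vanish. By induction $\beta_0\kappa_m=0$. Thus $\kappa_m=0$,
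and we apply Theorem \ref{series}.
\end{proof}

In the last application, solvability follows from invertibility and the shape of
the equations alone. A column $Q(x,x')$ is \emph{bilinear} if its entries are sums
of terms $ax_ibx'_jc$ with $a,b,c\in B$. The following lemma is proved by removing
left factors of words, as with the transductions of Cohn \cite{C1}.

\begin{lemma}\label{recursion}
Let $Q$ be bilinear, let $\kappa$ be a matrix over $R$, and let $y^{(1)}\ne0$ be a
column which is homogeneous of degree one in $t$. Define
$y^{(d+1)}=Q(\kappa t,y^{(d)})$, and assume that $y^{(d)}=0$ for large $d$.
Then there is a row $\ell$ over $R$ with $\ell y^{(1)}\ne0$ and $\ell y^{(d)}=0$
for all $d\geq2$.
\end{lemma}

\begin{proof}
Among the rows which do not annihilate all $y^{(e)}$, choose $\ell$ so that the
largest $d$ with $\ell y^{(d)}\ne0$ is as small as possible. Write
\[
\ell Q(\kappa t,x')=\sum_w w\cdot(\ell_wx'),
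\]
where the $\ell_w$ are rows over $R$ and $w$ runs over the words consisting of a
word in $Z$ followed by one letter $t_i$. No such word is a proper left factor of
another. Hence $\ell y^{(e+1)}=0$ if and only if $\ell_wy^{(e)}=0$ for all $w$.
If $d>1$, then some $\ell_w$ satisfies $\ell_wy^{(d-1)}\ne0$ and
$\ell_wy^{(e)}=0$ for $e\geq d$. This contradicts the choice of $\ell$.
\end{proof}

\begin{theorem}\label{bilinear}
A $Z$-automorphism $f$ is solvable, and hence stably $Z$-tame, in each of the
following cases:

{\rm(i)} $f$ has degree at most two in $x$, with no restriction on its degree in $Z$;

{\rm(ii)} $f=x+Q(x,f)$ for a bilinear column $Q$, with no restriction on the degree
of $f$.
\end{theorem}

\begin{proof}
The ideal $B\langle x\rangle_+$ is a free module over
$S=B\langle x\rangle\otimes B^{\rm op}$ with basis $x_1,\ldots,x_m$. A bilinear
column $Q$ defines a matrix $L\in M_m(S)$ by $Lx'=Q(x,x')$. This matrix is
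homogeneous of degree one in $x$. The same remarks apply over $B'$.
Let $a(t)=q+\kappa t$ be a flat over $B'$ with $\kappa\ne0$.

(i) We work over $B'$ and write
\[
f(q+x)=f(q)+J^q\bigl(x+Q(x,x)\bigr)
\]
with $Q$ bilinear. The automorphism $x+Q(x,x)=(1+L)x$ fixes $B'$ and maps
$B'\langle x\rangle_+$ onto itself. Hence its entries form another basis of this
module, and $1+L$ is invertible. Since $L$ is homogeneous of positive degree, it
is nilpotent. Therefore the sequence $y^{(1)}=\kappa t$,
$y^{(d+1)}=Q(\kappa t,y^{(d)})$ is eventually zero. We have
\[
f(a(t))=f(q)+J^q(y^{(1)}+y^{(2)}).
\]
If $\ell$ is the row from Lemma \ref{recursion}, then $\ell(J^q)^{-1}$ is the row
required in Definition \ref{def}.

(ii) The homogeneous component of degree $d+1$ of $f$ is $L^dx$. It vanishes for
large $d$, so $L$ is nilpotent. Let $L_q\in M_m(R')$ be its image under
$x\mapsto q$. Then $1-L_q$ is invertible. Put $y=f(a(t))-f(q)$; this column is
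nonzero because $f$ is an automorphism. The equation for $f$ gives
\[
(1-L_q)y=\kappa t+Q(\kappa t,f(q))+Q(\kappa t,y).
\]
Hence the homogeneous components of $y$ satisfy
\[
y^{(d+1)}=Q'(\kappa t,y^{(d)}),\qquad d\geq1,\qquad Q'=(1-L_q)^{-1}Q.
\]
In particular $y^{(1)}\ne0$, and Lemma \ref{recursion} provides the required row.
\end{proof}

\begin{corollary}\label{four}
Let $f$ be a $Z$-automorphism and let $Q$ be bilinear. If $f-x$ is equal to one of
\[
Q(x,x),\quad Q(x,f),\quad Q(f,x),\quad Q(f,f),
\]
then $f$ is stably $Z$-tame.
\end{corollary}

\begin{proof}
The first two cases are contained in Theorem \ref{bilinear}. In the last two, the
inverse $g$ of $f$ satisfies $g=x-Q(x,g)$ and $g=x-Q(x,x)$, respectively.
\end{proof}

\section{Automorphisms which are not solvable}

Solvability is not necessary for stable tameness, and it is not preserved by
composition. For example, $(x+y^2,\ y+(x+y^2)^2)$ is tame. It is not solvable,
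because no nontrivial linear combination of its entries is affine.
The next proposition shows that allowing two of the four terms of
Corollary \ref{four} at once already gives the general problem.

\begin{proposition}
The Stable Tameness Conjecture for free associative algebras over $K$ is
equivalent to its special case for automorphisms satisfying
\[
f=x+Q_1(x,x)+Q_2(x,f),
\]
where $Q_1$ and $Q_2$ are bilinear with coefficients in $K$.
\end{proposition}

\begin{proof}
Let $f$ be an automorphism of $K\langle x\rangle$ of degree $d\geq2$. After
composing with an affine automorphism, we may write $f=x+\mu M(x)$, where $M$ is
the column of all words of lengths $2,\ldots,d$ and $\mu$ is a matrix over $K$.
By Lemma \ref{transfer}, $f$ is stably tame if and only if $(x,g)$ is, where
$g=s+M(a)$ and $a=x+\mu s$. The entries of $s$ and $g$ are indexed by the words in
$M$, and
\[
g_{x_ix_j}=s_{x_ix_j}+a_ia_j,\qquad
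g_{x_iw}=s_{x_iw}-a_is_w+a_ig_w
\]
for words $w$ of lengths $2,\ldots,d-1$. Since the $a_i$ are linear in $(x,s)$, the
automorphism $(x,g)$ has the stated form.
\end{proof}

\begin{remark}
By \cite{BY1} and Theorem \ref{generic}, the automorphisms of
$K\langle x,y,z\rangle$ fixing $z$ are products of solvable ones. We do not know
whether every automorphism of a free associative algebra becomes such a product
after adding variables. By Theorem \ref{main}, and because elementary
automorphisms are solvable, this question is equivalent to the Stable Tameness
Conjecture.
\end{remark}

\end{document}
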